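\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf The Bieberbach conjecture for the polydisk,\\[2mm]
starlike mappings and the Loewner equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract.} {\small
We disprove Gong's conjecture that the $m$-th homogeneous term of a normalized
starlike mapping of the polydisk $\D^n$ has norm at most $m$. There are
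counterexamples in every dimension $n\ge2$, and there are counterexamples in
every degree $m\ge3$. For mappings with parametric representation the bound
fails for each pair $n\ge 2$, $m\ge3$, and it also fails asymptotically. All
examples come from explicit controls in the Loewner equation.}
\end{minipage}
\end{center}

\section{Results: starlike mappings}\label{sec:1}

Let $\D$ be the open unit disk. The polydisk $\D^n$ is the unit ball of $\C^n$
for the norm $\|z\|:=\max_j|z_j|$. A holomorphic mapping $f:\D^n\to\C^n$ is
\emph{normalized} if $f(0)=0$ and $Df(0)=I$. In this case we write
\[
f(z)=z+\sum_{m=2}^\infty P_m(z),\qquad \|P_m\|:=\max_{\|z\|\le1}\|P_m(z)\|,
\]
where $P_m=(P_{m,1},\dots,P_{m,n})$ is a homogeneous polynomial mapping of
degree $m$. Let $\mathcal S^*(\D^n)$ be the class of normalized univalent
mappings whose image is starlike with respect to the origin.

For $n=1$, the theorem of de Branges \cite{dB} gives $\|P_m\|\le m$ for all
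normalized univalent functions. Equality holds for the Koebe function
$k(\zeta):=\zeta/(1-\zeta)^2$. For $n\ge2$ univalence alone gives no bound.
Gong \cite{Gong} conjectured that starlikeness restores it:
\begin{equation}\label{eq:gong}
\|P_m\|\le m\qquad\text{for all } f\in\mathcal S^*(\D^n),\ m\ge2 .
\end{equation}
This is known as the Bieberbach conjecture in several complex variables. The
mapping $(k(z_1),\dots,k(z_n))$ gives equality for all $m$, and
\eqref{eq:gong} is true for $m=2$, see \cite{Gong,GHK}. We show that the
conjecture is false.

\begin{theorem}\label{thm:dim}
For every $n\ge2$ there is a mapping $f\in\mathcal S^*(\D^n)$ with
$\|P_3\|>3$. For $n\ge4$ one can achieve $\|P_3\|\ge17/5$.
\end{theorem}

\begin{theorem}\label{thm:deg}
For every $m\ge3$ there are an integer $n$ and a mapping
$f\in\mathcal S^*(\D^n)$ with $\|P_m\|>m$.
\end{theorem}

So neither of the two known cases, $n=1$ and $m=2$, extends to a further
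dimension or a further degree.

\begin{corollary}
\begin{itemize}
\item[(a)] For fixed $n$, inequality \eqref{eq:gong} holds for all $m$ if and
only if $n=1$.
\item[(b)] For fixed $m\ge2$, it holds for all $n$ if and only if $m=2$.
\end{itemize}
\end{corollary}

The examples are constructed in Section \ref{sec:3} from the Loewner equation
\begin{equation}\label{eq:loew}
\dot w(t)=-h(w(t),t),\quad t\ge0,\qquad w(0)=z\in\D^n .
\end{equation}
We call a holomorphic function $h_j:\D^n\to\C$ \emph{admissible} for the $j$-th
coordinate if
\[
h_j(z)=z_j+O(\|z\|^2)\quad\text{and}\quad
\Re\frac{h_j(z)}{z_j}\ge0\ \text{ whenever } |z_j|=\|z\|>0 .
\]
A \emph{control} is a mapping $h=(h_1,\dots,h_n)$ on $\D^n\times[0,\infty)$,
measurable in $t$, such that $h_j(\cdot,t)$ is admissible for the $j$-th
coordinate for all $j$ and $t$.

We use the following standard result, see \cite{Por}, \cite{GHK} and
\cite[Chapter 8]{GK}. For every control, \eqref{eq:loew} has a unique solution
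$w(t,z)\in\D^n$. It is holomorphic in $z$ and satisfies
$e^t\|w(t,z)\|\le\|z\|/(1-\|z\|)^2$. The limit
\begin{equation}\label{eq:lim}
f(z)=\lim_{t\to\infty}e^tw(t,z)
\end{equation}
exists locally uniformly and is a normalized univalent mapping. We say that $h$
\emph{generates} $f$.

If $h$ does not depend on $t$, then the solutions form a semigroup, and so
$f(w(t,z))=e^{-t}f(z)$. Consequently
\begin{equation}\label{eq:star}
f\in\mathcal S^*(\D^n)\qquad\text{and}\qquad Df(z)h(z)=f(z).
\end{equation}

\begin{remark}[The method]
Following the work of Roth and Schlei{\ss}inger \cite{RS} on value regions
in one variable, we treat the Loewner equation as
a control system. They choose the control as a function of the current
state, in such a way that the equation can be integrated in closed form in
suitable coordinates. This yields spirals in the disk and straight lines in the
half-plane.

In the polydisk the components of the control can be chosen independently of
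each other. We can therefore let some coordinates run along explicit
one-dimensional trajectories and use them to steer another coordinate. For the
control of Lemma \ref{lem:basic}, the steered coordinate obeys a linear
equation in a half-plane.
\end{remark}

\begin{remark}
Inequality \eqref{eq:gong} has been proved under additional hypotheses on $f$,
see for instance Hamada and Honda \cite{HH} and Liu, Liu and Xu \cite{LLX}. To
our knowledge, no case with $n\ge2$ and $m\ge3$ had been decided without such
hypotheses. On the Euclidean ball the analogous inequality is known to fail
already for $m=2$, because of shears $(z_1+az_2^2,z_2)$; see Bracci
\cite{Bra}. Most of our examples are also triangular, but in the polydisk their
quadratic terms obey the conjectured bound.

Three classical ingredients enter the constructions. The control in Lemma
\ref{lem:basic} is modelled on the Berkson--Porta formula \cite{BP}. The
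control on the bidisk is a variant of Agler's realization formula \cite{Agl}.
The value $17/5$ comes from the polynomial used by Kaijser and Varopoulos
\cite{Var} to disprove von Neumann's inequality in three variables.
\end{remark}

\section{Results: mappings with parametric representation}\label{sec:2}

We now allow the control to depend on time. The mappings \eqref{eq:lim}
obtained in this way are said to have \emph{parametric representation}. They
form the class $\mathcal S^0(\D^n)$, which was introduced by Poreda \cite{Por}.
It contains $\mathcal S^*(\D^n)$, and for $n=1$ it consists of all normalized
univalent functions. The bound $\|P_m\|\le m$ holds in this class for $m=2$,
and it has been conjectured for all $m$; see \cite{GHK,Sch}. Here we can decide
every pair $(n,m)$.

\begin{theorem}\label{thm:par}
Let $n\ge2$ and $m\ge3$. Then there is a mapping $f\in\mathcal S^0(\D^n)$ with
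$\|P_m\|>m$.
\end{theorem}

Hayman \cite{Hay} proved, long before de Branges' theorem, that each fixed
normalized univalent function in $\D$ satisfies
$\lim_{m\to\infty}\|P_m\|/m\le1$. This weaker statement does not extend to the
polydisk either.

\begin{theorem}\label{thm:asym}
For every $n\ge2$ there is a mapping $f\in\mathcal S^0(\D^n)$ such that
$\|P_m\|>1.006\,m$ for all sufficiently large even $m$.
\end{theorem}

\begin{remark}
We do not determine the sharp bounds, and the constants above are not
optimized. The dimension in Theorem \ref{thm:deg} depends on $m$. In
particular, our results leave open whether starlike mappings of the bidisk can
violate \eqref{eq:gong} for some $m\ge4$. They also leave open whether
$\|P_m\|=O(m)$ holds in $\mathcal S^0(\D^n)$.
\end{remark}

\section{Proofs: starlike mappings}\label{sec:3}

We write $[\zeta^m]F$ for the $m$-th Taylor coefficient of $F$, so that
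$P_{m,1}(p)=[\zeta^m]f_1(\zeta p)$ for $\|p\|\le 1$. An example in one dimension
gives examples in all higher dimensions: add coordinates with $h_j(z)=z_j$.

\subsection{The basic controls}

Put $s(\zeta):=(1+\zeta)/(1-\zeta)$ and
\[
K_u(\zeta):=\zeta\,\frac{1-u\zeta}{1+u\zeta},\qquad |u|=1 .
\]
The function $h_j(z)=K_u(z_j)$ is admissible. With this choice the $j$-th
coordinate of the solution of \eqref{eq:loew} is $\bar u\,x(t,uz_j)$, where
\[
x(t,\zeta):=k^{-1}\big(e^{-t}k(\zeta)\big).
\]
Since $\zeta k'(\zeta)/k(\zeta)=s(\zeta)$, we have
\begin{equation}\label{eq:dx}
\zeta\,\frac{\partial x}{\partial\zeta}=x\,\frac{s(\zeta)}{s(x)} .
\end{equation}
Let $0<\zeta<1$, and let $\Phi$ be holomorphic in $\D$ with $\Phi(y)=O(y^2)$.
Substituting $y=x(t,\zeta)$ and using $k'(y)/k(y)^2=(1-y^2)/y^2$, we get
\begin{equation}\label{eq:subst}
\int_0^\infty e^t\,\Phi(x(t,\zeta))\,dt
=k(\zeta)\int_0^\zeta\Phi(y)\,\frac{1-y^2}{y^2}\,dy .
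\end{equation}
For $\Phi(y)=y^2/(1-y^2)$ the right-hand side is $\zeta k(\zeta)$. Hence
\begin{equation}\label{eq:base}
[\zeta^m]\int_0^\infty e^t\,\frac{x(t,\zeta)^2}{1-x(t,\zeta)^2}\,dt=m-1 .
\end{equation}

The next lemma provides the control for the first coordinate.

\begin{lemma}\label{lem:basic}
Let $\omega:\D^n\to\D$ be holomorphic with $\omega(z)=O(\|z\|^2)$, and let
$G:=\omega/(1-\omega)$. Then
\begin{equation}\label{eq:h1}
h_1(z):=z_1(1-z_1)-(1-z_1)^2\,G(z)
\end{equation}
is admissible for the first coordinate. If the first component of a control has
this form on $[0,T]$, with $G=G_t$, then
\begin{equation}\label{eq:lin}
e^T\frac{w_1(T,z)}{1-w_1(T,z)}=\frac{z_1}{1-z_1}+\int_0^Te^t\,G_t(w(t,z))\,dt .
\end{equation}
If it has this form for all $t\ge0$, then
\begin{equation}\label{eq:f1}
f_1(z)=\frac{z_1}{1-z_1}+\int_0^\infty e^t\,G_t(w(t,z))\,dt .
\end{equation}
\end{lemma}

\begin{proof}
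Fix $z$ with $|z_1|=\|z\|>0$, and let $0<\lambda<1$. The function
\[
H(\zeta):=1-\zeta-\frac{(1-\zeta)^2}{\zeta}\,G\Big(\lambda\zeta\frac{z}{z_1}\Big)
\]
is holomorphic on $\overline\D$. For $|\zeta|=1$ we have
$(1-\zeta)^2/\zeta=-|1-\zeta|^2$ and $\Re(1-\zeta)=|1-\zeta|^2/2$. Thus
\[
\Re H(\zeta)=|1-\zeta|^2\big(\tfrac12+\Re G\big)\ge0,\qquad |\zeta|=1 .
\]
By the minimum principle $\Re H(z_1)\ge0$. Letting $\lambda\to1$ shows that
$h_1$ is admissible.

In the half-plane coordinate $\sigma=w_1/(1-w_1)$, the first line of
\eqref{eq:loew} reads $\dot\sigma=-\sigma+G_t(w)$. This gives \eqref{eq:lin}.
By the Schwarz lemma $|\omega(w)|\le\|w\|^2$. So $G_t(w(t,z))=O(e^{-2t})$
locally uniformly, and \eqref{eq:f1} follows.
\end{proof}

Formulas \eqref{eq:base} and \eqref{eq:f1} show that the control with
$\omega(z)=z_2^2$ and $h_2(z)=K_1(z_2)$ gives $P_{m,1}(1,1)=m$ for every $m$.
Theorems \ref{thm:deg} and \ref{thm:par} will be proved by perturbing this
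case of equality.

\subsection{Proof of Theorem \ref{thm:dim}}

Let $h$ be a control that does not depend on $t$. Write
$h(z)=z-q(z)-r(z)+O(\|z\|^4)$, where $q$ and $r$ are homogeneous of degree $2$
and $3$. Comparing terms in \eqref{eq:star} gives $P_2=q$ and
\begin{equation}\label{eq:P3}
2P_{3,1}=r_1+\sum_{j=1}^n q_j\,\partial_jq_1 .
\end{equation}
If $h_j(z)=K_u(z_j)$, then $q_j(z)=2uz_j^2$.

\medskip
\emph{The case $n=4$.} Let
\[
R(\xi):=\xi_1^2+\xi_2^2+\xi_3^2-2\xi_1\xi_2-2\xi_2\xi_3-2\xi_3\xi_1=e_1^2-4e_2,
\]
where $e_1,e_2,e_3$ are the elementary symmetric functions of $\xi$. It is
known that $|R|\le5$ on $\overline\D{}^3$ \cite{Var}. For completeness, here is
a proof.

We may assume that $|\xi_j|=1$ for all $j$ and that $e_3=1$. Then
$e_2=\bar e_1$. If $|e_1|\le1$, clearly $|R|\le5$. The discriminant
$\prod_{i<j}(\xi_i-\xi_j)^2=-\prod_{i<j}|\xi_i-\xi_j|^2$ is nonpositive, and it
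equals $|e_1|^4-8\Re e_1^3+18|e_1|^2-27$. So for $|e_1|\ge1$ we get
\[
|R|^2=|e_1|^4-8\Re e_1^3+16|e_1|^2\le27-2|e_1|^2\le25 .
\]

Now define $h_1$ by \eqref{eq:h1} with $\omega(z):=R(z_2,z_3,z_4)/5$, and put
$h_j(z):=K_1(z_j)$ for $j=2,3,4$. Then $q_1=z_1^2+\omega$ and
$r_1=-2z_1\omega$, so \eqref{eq:P3} becomes
\[
P_{3,1}(z)=z_1^3+\sum_{j=2}^4z_j^2\,\partial_j\omega(z).
\]
At the point $p=(1,1,e^{2\pi i/3},e^{4\pi i/3})$ we have
$\partial_j\omega(p)=4p_j/5$ and $p_j^3=1$ for $j=2,3,4$. Hence
$P_{3,1}(p)=1+12/5=17/5$.

\medskip
\emph{The case $n=2$.} The column vectors
\[
v_0:=\tfrac13(1,2,2)^{\mathsf T},\qquad v_1:=\tfrac13(-2,2,-1)^{\mathsf T},\qquad
v_2:=\tfrac13(-2,-1,2)^{\mathsf T}
\]
form an orthonormal basis of $\C^3$. Let $S:=1/4$ and $C:=\sqrt{1-S^2}$. Define
a unitary matrix $U$ by
\[
Uv_0=Cv_0+iSv_1,\qquad Uv_1=v_2,\qquad Uv_2=iSv_0+Cv_1 .
\]
Then $v_0^{\mathsf T}U=Cv_0^{\mathsf T}+iSv_2^{\mathsf T}$. For $z\in\D^2$ put
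\[
Z:=\operatorname{diag}(z_1,z_2,z_2),\qquad a:=\tfrac13(z_1,2z_2,2z_1),\qquad
b:=\tfrac13(z_1,2z_1,2z_2)^{\mathsf T},
\]
and
\[
h_1(z):=z_1-2\,a\,(I+UZ)^{-1}U\,b .
\]
This function is holomorphic in $\D^2$, and $h_1(z)=z_1+O(\|z\|^2)$.

We check that $h_1$ is admissible. Suppose first that $z_2=\lambda z_1\neq0$
with $|\lambda|=1$. The unit vector $v:=\frac13(1,2,2\lambda)^{\mathsf T}$
satisfies $b=z_1v$ and $a=v^*Z$. With the strict contraction $T:=ZU$ we obtain
\[
\frac{h_1(z)}{z_1}=1-2v^*T(I+T)^{-1}v=v^*(I-T)(I+T)^{-1}v .
\]
The real part equals $y^*y-(Ty)^*(Ty)\ge0$, where $y=(I+T)^{-1}v$. The minimum
principle in the variable $z_2$ now gives $\Re(h_1(z)/z_1)\ge0$ for
$|z_2|\le|z_1|$, as required.

We have $q_1=2aUb$ and $r_1=-2aUZUb$. At the point $(1,1)$, where $Z=I$ and
$a^{\mathsf T}=b=v_0$, this gives
\begin{gather*}
q_1=2C,\qquad r_1=-2(Cv_0+iSv_2)^{\mathsf T}(Cv_0+iSv_1)=-2C^2,\\
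\partial_2q_1=\tfrac43\,(Uv_0)_2+\tfrac43\,(v_0^{\mathsf T}U)_3=\tfrac{16}9(C+iS).
\end{gather*}
By Euler's identity, $\partial_1q_1=4C-\partial_2q_1$ at this point. We complete
the control by $h_2(z):=K_u(z_2)$. Then \eqref{eq:P3} yields
\[
P_{3,1}(1,1)=\frac C9\,(11C-16iS)+\frac{16}9\,u\,(C+iS).
\]
Choose $u$ so that the two terms have the same argument. Then
\[
|P_{3,1}(1,1)|=\frac{16+\sqrt{121+14S^2-135S^4}}9
=\frac{16+\sqrt{121+89/256}}9>3 .
\]
Both controls are independent of $t$, so they generate starlike mappings. This
proves Theorem \ref{thm:dim}.\qed

\subsection{A bounded function of many variables}

To prove Theorem \ref{thm:deg} we replace $\omega(z)=z_2^2$ by a function of
many variables. It agrees with the square on the diagonal, but has a very large
second derivative in one transversal direction.

For $N\ge1$ let $\mu_l:=4^{-l}$ for $1\le l\le N$, and let
$\mu_0:=1-\sum_{l=1}^N\mu_l>2/3$. For $\xi=(\xi_0,\dots,\xi_N)$ and
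$0\le\rho\le1$ put
\[
M(\xi):=\sum_{l=0}^N\mu_l\xi_l,\qquad
L(\xi):=\sum_{l=1}^N2^{-l}\big(\xi_l-M(\xi)\big),\qquad
c_\rho(y):=\frac{1-\rho y}{1+\rho y}.
\]
The point of the next lemma is that $\eps$ does not depend on $N$.

\begin{lemma}\label{lem:schur}
Let $0\le\rho<1$, $\kappa:=(1+\rho)/(1-\rho)$ and $\eps:=1/(224\kappa^3)$. Then
for every $N$ the function
\[
\omega:=M^2+\eps\,c_\rho(M)\,L^2
\]
maps $\D^{N+1}$ into $\D$.
\end{lemma}

\begin{proof}
The function $\omega$ is holomorphic near the closed polydisk and vanishes at
$0$. It is therefore enough to prove $|\omega(\xi)|\le1$ when $|\xi_l|=1$ for
all $l$. At such a point $|L|\le2$, and $c:=c_\rho(M)$ satisfies
$|c|\le\kappa$ and $\Re c\ge1/\kappa$. Write $M=(1-\delta)e^{i\varphi}$ with
$0\le\delta\le1$. If $\delta\ge1/2$, then $|\omega|\le1/4+4\eps\kappa<1$. So
assume $\delta<1/2$.

Split $L$ into its radial and angular parts, $e^{-i\varphi}L=A+iB$. The numbers
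$a_l:=1-\Re(e^{-i\varphi}\xi_l)$ lie in $[0,2]$ and satisfy
$\sum_l\mu_la_l=\delta$. Hence $a_l\le\min\{2,4^l\delta\}$ for $l\ge1$, and
\[
\sum_{l=1}^N2^{-l}a_l\le\sum_{l\ge1}\min\{2^{1-l},2^l\delta\}\le4\sqrt{2\delta}.
\]
For $\delta>0$ the last inequality follows by splitting the sum at
$2^l=\sqrt{2/\delta}$. Since $A=\sum_{l=1}^N2^{-l}(\delta-a_l)$ and
$\delta\le4\sqrt{2\delta}$, we obtain
\[
A^2\le32\,\delta .
\]
The angular part $B$ has a favourable sign:
\[
\Re\big[c(A+iB)^2\big]\le\kappa A^2-\frac{B^2}\kappa+2\kappa|AB|
\le3\kappa^3A^2-\frac{B^2}{2\kappa}.
\]
Using $1/4\le(1-\delta)^2\le1$ and $|L|^4\le4(A^2+B^2)$, we conclude that
\begin{align*}
|\omega|^2&=(1-\delta)^4+2\eps(1-\delta)^2\Re\big[c(A+iB)^2\big]+\eps^2|c|^2|L|^4\\
&\le1-\delta+6\eps\kappa^3A^2-\frac{\eps B^2}{4\kappa}+4\eps^2\kappa^2(A^2+B^2)\\
&\le1-\delta+7\eps\kappa^3A^2\le1 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:deg}}

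Fix $m\ge3$. The construction depends on parameters $\alpha,\beta\in\R$,
$\rho\in[0,1)$, $N\ge1$ and $\eta>0$. They will be chosen in this order at the
end.

\medskip
\emph{The control.} Put $d_l:=2^l$ for $1\le l\le N$ and
$d_0:=-\mu_0^{-1}\sum_{l=1}^N2^{-l}$. Then
\begin{equation}\label{eq:d}
\sum_{l=0}^N\mu_ld_l=0,\qquad\sum_{l=1}^N2^{-l}d_l=N,\qquad
V_N:=\sum_{l=0}^N\mu_ld_l^2\le N+2 .
\end{equation}
Let $n:=N+2$, and write the points of $\D^n$ as $(z_1,\xi_0,\dots,\xi_N)$. For
the first coordinate we use \eqref{eq:h1} with the function $\omega(\xi)$ of
Lemma \ref{lem:schur}. For the coordinate $\xi_l$ we use $K_{u_l}(\xi_l)$ with
$u_l:=e^{-i\beta\eta d_l}$. This control does not depend on $t$, so it generates
a starlike mapping $f$.

Let $p$ be the point with $z_1=1$ and $\xi_l=e^{i(\alpha+\beta)\eta d_l}$. Along
the trajectory starting at $\zeta p$ we have
\[
\xi_l(t)=X(\eta d_l),\qquad\text{where}\quad
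X(\theta):=e^{i\beta\theta}\,x(t,e^{i\alpha\theta}\zeta).
\]
We abbreviate $x=x(t,\zeta)$, $X'=X'(0)$ and $X''=X''(0)$. By \eqref{eq:dx},
\[
X'=i\,x\Big(\beta+\alpha\frac{s(\zeta)}{s(x)}\Big).
\]

\medskip
\emph{Expansion in $\eta$.} Let $|\zeta|=1/2$. Then $|X(\theta)|\le1/2$. The
function $X$ and its first three derivatives are $O(e^{-t})$, uniformly in
$\zeta$ and in real $\theta$. From \eqref{eq:d} we get
\[
M=x+\tfrac12\eta^2V_NX''+O(\eta^3e^{-t}),\qquad L=\eta NX'+O(\eta^2e^{-t}),
\]
and therefore
\[
\frac{\omega}{1-\omega}=\frac{x^2}{1-x^2}
+\eta^2\,\frac{V_N\,xX''+\eps N^2c_\rho(x)X'^2}{(1-x^2)^2}+O(\eta^3e^{-2t}).
\]
The implied constants may depend on all parameters except $\eta$. We insert this
into \eqref{eq:f1} and apply Cauchy's formula on $|\zeta|=1/2$. Together with
\eqref{eq:base} this gives
\begin{equation}\label{eq:exp}
P_{m,1}(p)=m+\eta^2\big(V_NE-\eps N^2F_\rho\big)+O(\eta^3),
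\end{equation}
where
\begin{align*}
E&:=[\zeta^m]\int_0^\infty e^t\,\frac{xX''}{(1-x^2)^2}\,dt,\\
F_\rho&:=[\zeta^m]\int_0^\infty e^t\,\frac{c_\rho(x)\,x^2}{(1-x^2)^2}
\Big(\beta+\alpha\frac{s(\zeta)}{s(x)}\Big)^2dt .
\end{align*}
Neither $E$ nor $F_\rho$ depends on $N$. The number $F_\rho$ is real. It is
defined and continuous for $0\le\rho\le1$, because $|x|\le1/2$ on $|\zeta|=1/2$.

\medskip
\emph{The quadratic form $F_1$.} We have $c_1=1/s$ and $dy/(1-y^2)=ds/(2s)$ for
$s=s(y)$. Let $0<\zeta<1$ and $s_0:=s(\zeta)$. By \eqref{eq:subst}, the integral
in the definition of $F_1$ equals
\[
\frac{k(\zeta)}2\int_1^{s_0}\Big(\beta+\alpha\frac{s_0}s\Big)^2\frac{ds}{s^2}
=\frac{k(\zeta)}2\left[\beta^2\Big(1-\frac1{s_0}\Big)
+\alpha\beta\Big(s_0-\frac1{s_0}\Big)
+\frac{\alpha^2}3\Big(s_0^2-\frac1{s_0}\Big)\right].
\]
The four functions
\[
k,\qquad ks_0=\zeta k',\qquad ks_0^2=k+4k^2,\qquad k/s_0=\zeta/(1-\zeta^2)
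\]
have the $m$-th coefficients $m$, $m^2$, $(2m^3+m)/3$ and $\chi$, respectively.
Here $\chi=1$ for odd $m$ and $\chi=0$ for even $m$. Thus
\[
2F_1=(m-\chi)\,\beta^2+(m^2-\chi)\,\alpha\beta+\frac{2m^3+m-3\chi}9\,\alpha^2 .
\]
The discriminant of this quadratic form is
\[
\frac{m^2(m^2-4)}9\quad\text{for even }m,\qquad
\frac{(m-1)^2(m^2+10m-3)}9\quad\text{for odd }m .
\]
It vanishes for $m=2$ and is positive for every $m\ge3$.

\medskip
\emph{Choice of the parameters.} Since the form is indefinite, we can fix
$\alpha,\beta$ with $F_1<0$. Next we fix $\rho<1$ with $F_\rho<0$. This
determines $\eps>0$, independently of $N$. As $V_N\le N+2$, we can then fix $N$
so large that $\Re(V_NE-\eps N^2F_\rho)>0$. For sufficiently small $\eta$,
\eqref{eq:exp} now gives $\Re P_{m,1}(p)>m$. Since $\|p\|=1$, Theorem
\ref{thm:deg} follows.\qed

\section{Proofs: mappings with parametric representation}\label{sec:4}

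As before, it is enough to consider $n=2$. We follow the trajectories that
start at $(\zeta,\zeta)$.

\subsection{Proof of Theorem \ref{thm:par}}

Let $h_2(z):=K_1(z_2)$ for all $t$. Define $h_1$ by \eqref{eq:h1}, with
$\omega(z)=z_2^m$ for $0\le t<\tau$ and $\omega(z)=z_2^2$ for $t\ge\tau$. Note
that $[\zeta^m]\,x^m/(1-x^m)=e^{-mt}$ for $x=x(t,\zeta)$. Hence \eqref{eq:f1}
and \eqref{eq:base} give
\[
P_{m,1}(1,1)=m+\int_0^\tau e^t\big(e^{-mt}-b(t)\big)\,dt,\qquad
b(t):=[\zeta^m]\frac{x(t,\zeta)^2}{1-x(t,\zeta)^2}.
\]
The function $b$ is real and smooth. It suffices to show that $b(t)<e^{-mt}$
for small $t>0$.

If $m$ is odd, this follows from $b(0)=0$. If $m$ is even, then $b(0)=1$. From
$\dot x=-K_1(x)$ we obtain in this case
\[
b'(0)=-[\zeta^m]\frac{2\zeta^2(1-\zeta)^2}{(1-\zeta^2)^3}
=-[\zeta^m]\frac{2\zeta^2(1+\zeta^2)}{(1-\zeta^2)^3}=-\frac{m^2}2 .
\]
Since $m\ge4$, we have $b'(0)<-m$, and the claim follows again. So
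$P_{m,1}(1,1)>m$ for small $\tau>0$.\qed

\subsection{Proof of Theorem \ref{thm:asym}}

We first steer the coordinate $w_1/(1-w_1)$ so that it acquires two poles on the
unit circle. Then we switch to the control $K_1$, which turns both into double
poles of $f_1$.

Let
\[
g(y):=\frac{y(1-y^2)}{1+y+y^2}.
\]
Since $y/g(y)=\frac34s(y)+\frac14s(y)^{-1}$ has positive real part, $g(z_2)$ is
admissible for the second coordinate. Put $T:=3\log(8/7)$. For $0\le t\le T$ let
$h_2(z):=g(z_2)$, and define $h_1$ by \eqref{eq:h1} with $\omega(z)=z_2^2$. For
$t>T$ let $h(z):=(K_1(z_1),z_2)$.

Let $y(t,\zeta)$ be the solution of $\dot y=-g(y)$ with $y(0)=\zeta$, and let
$\sigma(\zeta)$ be the value of $w_1/(1-w_1)$ at time $T$. By \eqref{eq:lin},
\[
\sigma(\zeta)=e^{-T}\left(\frac\zeta{1-\zeta}
+\int_0^Te^t\,\frac{y(t,\zeta)^2}{1-y(t,\zeta)^2}\,dt\right).
\]
The choice of the control for $t>T$ gives
\begin{equation}\label{eq:sq}
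f_1(\zeta,\zeta)=e^Tk(w_1(T))=e^T\sigma(\zeta)\big(1+\sigma(\zeta)\big).
\end{equation}

The function $g$ is holomorphic near $\pm1$, with $g(\pm1)=0$, $g'(1)=-2/3$ and
$g'(-1)=-2$. Therefore the functions $y(t,\cdot)$, $0\le t\le T$, extend
holomorphically to fixed neighbourhoods of $\pm1$, and
\[
y(t,\pm1)=\pm1,\qquad\partial_\zeta y(t,1)=e^{2t/3},\qquad
\partial_\zeta y(t,-1)=e^{2t}.
\]
Now let $W$ be any neighbourhood of $\{1,-1\}$. By continuous dependence for the
backward equation at these two stationary points, $y(t,\zeta)$ stays a positive
distance away from $\pm1$ for $\zeta\in\D\setminus W$ and $0\le t\le T$. So
$\sigma$ is bounded on $\D\setminus W$. At $\pm1$ it has simple poles, with
principal parts $A_+/(1-\zeta)$ and $A_-/(1+\zeta)$, where
\begin{align*}
A_+&=e^{-T}\Big(1+\frac12\int_0^Te^{t/3}\,dt\Big)=e^{-T}\,\frac{3e^{T/3}-1}2,\\
A_-&=\frac{e^{-T}}2\int_0^Te^{-t}\,dt=e^{-T}\,\frac{1-e^{-T}}2 .
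\end{align*}

By \eqref{eq:sq}, the difference
\[
f_1(\zeta,\zeta)-\frac{e^TA_+^2}{(1-\zeta)^2}-\frac{e^TA_-^2}{(1+\zeta)^2}
\]
is a linear combination of $1/(1-\zeta)$ and $1/(1+\zeta)$ plus a bounded
holomorphic function on $\D$. Its Taylor coefficients are therefore bounded, and
\[
P_{m,1}(1,1)=e^T\big(A_+^2+(-1)^mA_-^2\big)\,m+O(1).
\]
Finally, $e^{T/3}=8/7$ gives
\[
e^T\big(A_+^2+A_-^2\big)=\frac{2023}{2048}+\frac{343}{2048}\Big(\frac{169}{512}\Big)^2
>0.98779+0.01824>1.006 .
\]
This proves Theorem \ref{thm:asym}.\qed

\end{document}
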